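\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rems}{Remarks}[section]
\newtheorem*{notation}{Notation}
\numberwithin{equation}{subsection}

\renewcommand{\O}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\id}{\operatorname{id}}

\title{Fourier--Mukai transforms of line bundles can all have rank zero}
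\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We study the following question. Given an equivalence
$\Phi:\D^b(X)\to\D^b(Y)$ between the derived categories of smooth complex
projective varieties, is there a line bundle $L$ on $X$ such that $\Phi(L)$
has nonzero rank? For Mukai's transform on an abelian variety (see [M]) any
ample line bundle will do. We show that the answer is negative in every
dimension at least five. This bound is sharp.

The question comes from the conjecture, usually attributed to M.~Kontsevich,
that derived equivalent varieties have the same Hodge numbers. A line bundle
$L$ on $X$ gives a homomorphism of graded algebras
$$\Psi_L:H^*(Y,\O_Y)\to\Ext^*(\Phi(L),\Phi(L))\simeq H^*(X,\O_X),$$
and the trace map shows that $\Psi_L$ is injective if $\rk\Phi(L)\ne0$. A
positive answer would therefore make the algebra $H^*(X,\O_X)$, and with it
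all the numbers $h^{0,q}$, a derived invariant. This approach is due to
R.~Abuaf [A1], who used it to prove the invariance in dimension at most four,
and for varieties whose diagonal Hodge algebras are generated by
$(1,1)$-classes. In [A2, \S1] the existence of $L$ for a general equivalence is
singled out as the remaining difficulty. There the maps $\Psi_{L^k}$ are
replaced by a family $\Theta_z$ depending on a complex parameter, and it is
proved that $\Theta_{\sqrt{-1}}$ is bijective in degrees one and two. This
recovers the invariance of $h^{0,1}$, due to M.~Popa and C.~Schnell [PS], and
gives that of $h^{0,2}$.

A closely related statement was proposed by D.~Orlov as the last conjecture of
[O]: after the kernel of $\Phi$ is twisted by suitable line bundles on $X$ and
$Y$, the middle component of its Mukai vector should be an isomorphism of
motives. Up to a Todd class, our question asks whether this is true on $H^0$.
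S.~Ma, Y.~Tu and S.~Yang [MTY] have recently proved Orlov's conjecture for
surfaces and disproved it in higher dimension, using a spherical twist on a
Calabi--Yau threefold. Their correspondence annihilates a divisor class, so
the question on $H^0$ is not affected. Indeed, it cannot fail on a threefold
(see section \ref{rank-sec}).

Our examples are also built from spherical twists. In every odd dimension
$n=2m+1\ge5$ we construct a Calabi--Yau variety $X$ containing two copies of
$\PP^m$ which cannot be distinguished by line bundles, but can be
distinguished by a spherical object. Let $\delta$ be the difference of the
classes of their structure sheaves and let $p$ be the class of a point. We
show that every element of $\operatorname{SL}_2(\Z)$, acting on
$\Z p\oplus\Z\delta$, is induced by an autoequivalence. The element of order
four exchanging the lines $\Z p$ and $\Z\delta$ gives an autoequivalence $\Phi$
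such that both $\Phi$ and $\Phi^{-1}$ send every line bundle to an object of
rank zero (Theorem \ref{main}).

For this $\Phi$ all the maps $\Psi_L$ and $\Theta_z$ vanish on $H^n(X,\O_X)$,
and all of Orlov's correspondences vanish on $H^0$ and on $H^{2n}$. Thus none
of these constructions can prove the invariance of the numbers $h^{0,q}$ by
being applied to an arbitrary equivalence. Since our examples are
autoequivalences, the invariance itself remains open.

\begin{notation}
Varieties are smooth, connected and projective over $\C$. We denote by
$\D^b(X)$ the bounded derived category of coherent sheaves on $X$.
Equivalences are exact and $\C$-linear. We write $K(X)$ for the Grothendieck
group of $\D^b(X)$ modulo the kernel of the Chern character with values in
$H^*(X,\Q)$. It carries the Euler form
$$\chi(A,B)=\sum_i(-1)^i\dim\Ext^i(A,B)=\int_X\ch(A^\vee)\ch(B)\td_X,$$
and equivalences act on it by isometries (see [H, Ch.~5]). The class in $K(X)$
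of the structure sheaf of a point is denoted by $p$. Note that
$\rk A=\chi(A,p)$.
\end{notation}

\section{Ranks of transforms}\label{rank-sec}

\subsection{}
Let $\Phi:\D^b(X)\to\D^b(Y)$ be an equivalence. For every object $A$ on $X$ we
have
\begin{equation}\label{rank}
\rk\Phi(A)=\chi(\Phi(A),p)=\chi(A,\Phi^{-1}(p)).
\end{equation}
So we are asking whether $\Phi^{-1}(p)$ can be orthogonal to all line bundles.
In small dimension Hodge theory rules this out. This is the case treated in
[A1]. We include a proof, since it indicates where to look for an example.

\begin{Prop}\label{small}
If $\dim X\le4$, there is a line bundle $L$ on $X$ with $\rk\Phi(L)\ne0$.
\end{Prop}

\begin{proof}
Put $n=\dim X$, $g=\Phi^{-1}(p)$ and $w=\ch(g)\td_X=\sum w_k$, where $w_k$ is
a rational Hodge class of degree $2k$. We have $w\ne0$, since $g\ne 0$. Suppose
that all the ranks vanish. By (\ref{rank}) the polynomial function
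$D\mapsto\int_Xe^{-D}w$ on $\NS(X)$ is zero. Hence each $w_k$ is orthogonal to
all products of $n-k$ divisor classes. In particular $w_0=w_n=0$, so $n\ge2$.

Let $h$ be an ample class. By the Hodge index theorem the form
$\int_XDD'h^{n-2}$ on $\NS(X)_\Q$ is nondegenerate, so $w_1=0$. By the
Lefschetz theorems every rational Hodge class of degree $2n-2$ has the form
$Dh^{n-2}$ with $D\in\NS(X)_\Q$. Such a class therefore vanishes if it is
orthogonal to all divisors. This gives $w_{n-1}=0$, which leaves only the case
$n=4$, $w=w_2$. The same argument then gives $wh=0$. By the Hodge--Riemann
relations
$$\chi(g,g)=\int_Xw^2>0,$$
whereas $\chi(g,g)=\chi(p,p)=0$.
\end{proof}

\subsection{}
The last step works because on a fourfold the Euler form is definite on the
orthogonal complement of the line bundles. On a fivefold this complement can
contain a nonzero isotropic class, such as the difference of two surfaces with
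the same Hilbert polynomials. We will move $p$ to a class of this kind.

\section{Spherical twists}\label{twist-sec}

\subsection{}
In this section $X$ is a {\it Calabi--Yau variety} of odd dimension $n=2m+1\ge 3$,
which means that $\omega_X\simeq\O_X$ and $H^i(X,\O_X)=0$ for $0<i<n$. By Serre
duality the form $\chi$ is skew-symmetric.

Recall from [ST] that an object $S$ is {\it spherical} if
$\Ext^*(S,S)\simeq\C\oplus\C[-n]$. For example, $\O_X$ is spherical, and so is
the image of a spherical object under an autoequivalence. By
[ST, Theorem~1.2] (see also [H, \S8.1]), a spherical object $S$ of class $s$
defines an autoequivalence $T_S$, which acts on $K(X)$ by
\begin{equation}\label{twist}
T_S^{\pm1}(x)=x\mp\chi(s,x)s=x\pm\chi(x,s)s.
\end{equation}

We need the following identity for a product of two transvections. It is
familiar from the theory of vanishing lattices (cf.\ [J]).

\begin{Lem}\label{two}
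Let $I\subset K(X)$ be a subgroup on which $\chi$ vanishes. Let $S$ and $S'$ be
spherical objects of classes $s$ and $s+u$, where $u\in I$ and $\chi(s,u)=0$.
Then for all $x\in I$ one has
$$T_{S'}^{-1}T_S(x)=x+\chi(s,x)u.$$
\end{Lem}

\begin{proof}
Put $c=\chi(s,x)$. Then $T_S(x)=x-cs$ and $\chi(s+u,x-cs)=c$. Hence
$T_{S'}^{-1}(x-cs)=x-cs+c(s+u)=x+cu$.
\end{proof}

\subsection{}
We now describe the subvarieties to which the lemma will be applied.

\begin{Def}\label{triple}
A {\it linked triple} in $X$ consists of subvarieties $P_+\simeq\PP^m$,
$P_-\simeq\PP^m$ and $R_+\simeq\PP^{m+1}$ such that
\begin{enumerate}
\item the normal bundles of $P_+$ and $P_-$ are $\O(-1)^{\oplus(m+1)}$;
\item the normal bundle of $R_+$ is $\O(-3)\oplus\O(-1)^{\oplus(m-1)}$;
\item $R_+$ meets $P_+$ transversally in one point and does not meet $P_-$.
\end{enumerate}
\end{Def}

\begin{Lem}\label{spherical}
Every line bundle on a member of a linked triple is a spherical object of
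$\D^b(X)$.
\end{Lem}

\begin{proof}
For a line bundle $L$ on a smooth subvariety $Z\subset X$ with normal bundle
$N$ there is a spectral sequence
$$H^i(Z,\wedge^qN)\Rightarrow\Ext^{i+q}_X(L,L).$$
In our cases $Z\simeq\PP^d$ and $\det N\simeq\omega_Z$. For $0<q<\rk N$ the
bundle $\wedge^qN$ is a sum of line bundles $\O(-k)$ with $1\le k\le d$, and
these are acyclic. The remaining terms are $H^0(Z,\O_Z)$, in total degree $0$,
and $H^d(Z,\omega_Z)$, in total degree $n$.
\end{proof}

\begin{Prop}\label{sl2}
Let $(P_+,P_-,R_+)$ be a linked triple, and put
$\delta=[\O_{P_+}]-[\O_{P_-}]$. Then $p$ and $\delta$ are linearly independent,
and every automorphism of $\Z p\oplus\Z\delta$ of determinant one is induced by
an autoequivalence of $\D^b(X)$.
\end{Prop}

\begin{proof}
Consider the spherical objects
$$A_j=\O_{P_+}(-j)\quad(0\le j\le m),\qquad B=\O_{P_-},\qquad C=\O_{R_+}[m].$$
Denote their classes by $a_j$, $b$, $c$, and put $e=[\O_X]$. Let $I$ be the
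subgroup generated by $b$ and the $a_j$. The Chern characters of its elements
lie in $H^{\ge2m+2}(X,\Q)$, and $4m+4>2n$. Hence $\chi$ vanishes on $I$. We have
$\delta=a_0-b\in I$, and the Koszul resolution of a point of $P_+$ gives
$$p=\sum_{j=0}^mk_ja_j\in I,\qquad k_j=(-1)^j\binom mj.$$

Since $R_+$ has codimension $m$, the Riemann--Roch formula gives
$\chi(\O_{R_+},A_j)=(-1)^m(R_+\cdot P_+)=(-1)^m$. Thus
$$\chi(e,a_0)=\chi(e,b)=1,\qquad\chi(c,a_j)=1,\qquad\chi(c,b)=0.$$
Together with $\rk e=1$ and $\rk c=0$ this yields
\begin{equation}\label{dual}
\chi(e,p)=1,\quad\chi(e,\delta)=0,\qquad\chi(c,p)=0,\quad\chi(c,\delta)=1.
\end{equation}
In particular, $p$ and $\delta$ are independent.

By (\ref{twist}) the twists $T_{A_j}$ and $T_B$ act trivially on $I$, while
$$T_{A_0}(e)=e+a_0,\qquad T_B(e)=e+b,\qquad T_{A_j}(c)=c+a_j.$$
It follows that the spherical objects
$$E'=T_BT_{A_0}^{-1}(\O_X),\qquad
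C'=T_{A_0}^{k_0}T_{A_1}^{k_1}\cdots T_{A_m}^{k_m}(C)$$
have classes $e-\delta$ and $c+p$. By (\ref{dual}), Lemma \ref{two} applies to
the pairs $(\O_X,E')$ and $(C,C')$. Hence the autoequivalences
$$U=T_{E'}^{-1}T_{\O_X},\qquad V=T_{C'}^{-1}T_C$$
satisfy
\begin{equation}\label{UV}
U(p)=p-\delta,\quad U(\delta)=\delta,\qquad V(p)=p,\quad V(\delta)=\delta+p.
\end{equation}
These two elementary matrices generate $\operatorname{SL}_2(\Z)$.
\end{proof}

\section{Calabi--Yau double covers}\label{cover-sec}

In this section we construct, for every $m\ge2$, a linked triple such that
$P_+$ and $P_-$ are exchanged by an involution acting trivially on $H^2$.

\subsection{}
Consider the bundle $N=\O(-3)\oplus\O(-1)^{\oplus(m-1)}$ on $\PP^{m+1}$. Let
$F_0\to\PP^{m+1}$ be the bundle of lines in $N\oplus\O$. It has dimension
$n=2m+1$, and it is the union of the total space of $N$ and the divisor at
infinity $H$. Since $\det N\simeq\omega_{\PP^{m+1}}$, we have
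$K_{F_0}=-(m+1)H$.

Let $o\in\PP^{m+1}$ be a coordinate point, let $P_0\simeq\PP^m$ be the fiber of
$F_0$ over $o$, and put $\Lambda=P_0\cap H$. Then $\Lambda$ has codimension
$m+2$ in $F_0$. Let $F$ be the blow-up of $F_0$ along $\Lambda$, with
exceptional divisor $E$. Denoting the pull-back of $H$ by the same letter, we
have
$$K_F=-(m+1)M,\qquad M=H-E.$$
Let $R\subset F$ be the zero section of $N$, and let $P\subset F$ be the strict
transform of $P_0$.

\begin{Lem}\label{weak}
\begin{enumerate}
\item The line bundle $\O(M)$ is globally generated and big.
\item One has $P\simeq\PP^m$ and $R\simeq\PP^{m+1}$, with normal bundles
$\O(-1)^{\oplus(m+1)}$ and $N$. These subvarieties meet transversally in one
point, and $\O(M)$ is trivial on both.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $H^0(F_0,\O(H))=\C z\oplus H^0(\PP^{m+1},N^\vee)$, where $z$ is the
equation of $H$. Let $J_o$ and $J_\Lambda$ be the ideal sheaves of $o$ and
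$\Lambda$. The sheaf $N^\vee\otimes J_o$ is globally generated, and its
pull-back to $H$ surjects onto $J_\Lambda(H)/(z)$. Hence $z$ and
$H^0(N^\vee\otimes J_o)$ generate $J_\Lambda(H)$, so $\O(M)$ is globally
generated.

Among these sections are the cubic forms vanishing at $o$, whose ratios
generate the function field of $\PP^{m+1}$. Dividing the sections of
$N^\vee\otimes J_o$ by $z$, we also obtain linear coordinates on the generic
fiber of $N$. So the morphism defined by $M$ is birational onto its image. This
proves (1).

Since $\Lambda$ is a hyperplane in $P_0$, we have $P\simeq P_0$ and
$\O(E)|_P\simeq\O(1)\simeq\O(H)|_P$. The normal bundle of $P_0$ is trivial, and
that of $P$ is its twist by $\O(-E)$. The zero section is disjoint from $H$,
and it meets the fiber $P_0$ transversally in one point. This proves (2).
\end{proof}

\begin{Lem}\label{vanishing}
One has $H^1(F,\Omega^1_F\otimes\omega_F)=0$.
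\end{Lem}

\begin{proof}
The variety $F$ is toric. In particular $H^i(F,\O_F)=0$ for $i>0$, and hence
$H^i(F,\omega_F)=0$ for $i<n$. The invariant prime divisors of $F$ are $E$ and
the strict transforms of those of $F_0$. The latter are the preimages of the
coordinate hyperplanes of $\PP^{m+1}$ and the coordinate
$\PP^{m-1}$-subbundles.

Every invariant prime divisor $D$ contains a curve on which $M$ has degree one.
For $D=E$ take a line in a fiber of $E\to\Lambda$. In the other cases take a
line in a fiber of $F_0\to\PP^{m+1}$ over a point different from $o$. For the
subbundles this is where we use $m\ge2$. Thus $\omega_F^{-1}|_D$ is globally
generated and nontrivial, so $H^0(D,\omega_F|_D)=0$. Since
$H^1(F,\omega_F)=0$, it follows that $H^1(F,\omega_F(-D))=0$.

Now tensor the Euler sequence (see [CLS, Theorem~8.1.6])
$$0\to\Omega^1_F\to\bigoplus_D\O_F(-D)\to\Pic(F)\otimes_\Z\O_F\to0$$
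with $\omega_F$, and use $H^0(F,\omega_F)=0$.
\end{proof}

\subsection{}
By Lemma \ref{weak} and Bertini's theorem, a general divisor
$\Sigma\in|-2K_F|$ is smooth and disjoint from $P\cup R$. Let $\pi:X\to F$ be
the double cover branched along $\Sigma$, so that
$\pi_*\O_X=\O_F\oplus\omega_F$. Let $\tau$ be the covering involution.

\begin{Prop}\label{cover}
The variety $X$ is Calabi--Yau, and it contains a linked triple
$(P_+,P_-,R_+)$ with $\tau(P_+)=P_-$. The involution $\tau$ acts trivially on
$H^2(X,\C)$.
\end{Prop}

\begin{proof}
The Hurwitz formula gives $\omega_X\simeq\O_X$, and we have
$$H^*(X,\O_X)=H^*(F,\O_F)\oplus H^*(F,\omega_F)\simeq\C\oplus\C[-n].$$
So $X$ is connected and Calabi--Yau.

The map $\pi$ is \'etale over a neighborhood of $P\cup R$. Since $P$ and $R$
are simply connected, their preimages split as $P_+\sqcup P_-$ and
$R_+\sqcup R_-$. The component $R_+$ contains exactly one of the two points
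over $P\cap R$, and we choose the notation so that this point lies on $P_+$. By
Lemma \ref{weak}(2) we obtain a linked triple.

Since $H^2(X,\O_X)=0$, we have $H^2(X,\C)=H^1(X,\Omega_X^1)$. The
anti-invariant part of $\pi_*\Omega^1_X$ is
$\Omega^1_F(\log\Sigma)\otimes\omega_F$ (see [EV, Lemma~3.16]). It fits into
the residue sequence
$$0\to\Omega^1_F\otimes\omega_F\to\Omega^1_F(\log\Sigma)\otimes\omega_F\to
\omega_F|_\Sigma\to0.$$
By Lemma \ref{vanishing} it remains to see that $H^1(\Sigma,\omega_F|_\Sigma)=0$.
We have an exact sequence
$$H^1(F,\omega_F)\to H^1(\Sigma,\omega_F|_\Sigma)\to H^2(F,\omega_F^{\otimes3}).$$
The first group is zero. The last one is zero by the Kawamata--Viehweg
vanishing theorem, because $-K_F$ is nef and big and $n>2$.
\end{proof}

\section{Transforms of line bundles}

\subsection{}
Let $X$ and $\tau$ be as in section \ref{cover-sec}. We call an object of
$\D^b(X)$ {\it symmetric} if its Chern character is $\tau$-invariant. By
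Proposition \ref{cover} every line bundle is symmetric. So is every object
obtained from line bundles and the tangent bundle by tensor operations.

\begin{Thm}\label{main}
For every odd $n\ge5$ there are a Calabi--Yau variety $X$ of dimension $n$ and
an autoequivalence $\Phi$ of $\D^b(X)$ such that
$$\rk\Phi(A)=\rk\Phi^{-1}(A)=0$$
for every symmetric object $A$, and in particular for every line bundle.
\end{Thm}

\begin{proof}
Apply Proposition \ref{sl2} to the linked triple of Proposition \ref{cover}. We
have $\tau^*\delta=-\delta$, and $\tau^*$ preserves the Euler form. Hence
$\chi(A,\delta)=0$ for every symmetric $A$. Put $\Phi=UVU$. By (\ref{UV}),
\begin{equation}\label{rotation}
\Phi(p)=-\delta,\qquad\Phi(\delta)=p.
\end{equation}
Now (\ref{rank}) gives $\rk\Phi(A)=\chi(A,\delta)=0$ and
$\rk\Phi^{-1}(A)=-\chi(A,\delta)=0$.
\end{proof}

\begin{Cor}
The following statement is true if and only if $n\le4$: for every equivalence
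$\Phi:\D^b(X)\to\D^b(Y)$ with $\dim X=n$ there is a line bundle $L$ on $X$ such
that $\rk\Phi(L)\ne0$.
\end{Cor}

\begin{proof}
For $n\le4$ this is Proposition \ref{small}. For $n\ge5$ take the fivefold $X$
and the autoequivalence $\Phi$ of Theorem \ref{main}, and any variety $Z$ of
dimension $n-5$. Since $H^1(X,\O_X)=0$, every line bundle on $X\times Z$ has
the form $L\boxtimes L'$. The autoequivalence $\Phi\boxtimes\id$ of
$\D^b(X\times Z)$ sends it to $\Phi(L)\boxtimes L'$, which has rank zero.
\end{proof}

\subsection{}
We return to the maps discussed at the beginning of the paper. Let $X$ and
$\Phi$ be as in the proof of Theorem \ref{main}, let
$\mathcal P\in\D^b(X\times X)$ be the kernel of $\Phi$, and write
$v=\ch\cdot\sqrt{\td}$ for the Mukai vector. The correspondence
$v(\mathcal P)$ defines an automorphism $\Phi^H$ of $H^*(X,\C)$. For an ample
class $h$ and $z\in\C$, the homomorphism $\Theta_z$ of [A2] is given by
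$$\Theta_z(\beta)=e^{-zh}\cup(\Phi^H)^{-1}\bigl(\beta\cup\Phi^H(e^{zh})\bigr),
\qquad\beta\in H^*(X,\O_X).$$

\begin{Thm}
\begin{enumerate}
\item For every line bundle $L$, the map $\Psi_L$ vanishes on
$H^n(X,\O_X)\simeq\C$.
\item For all $h$ and $z$, the map $\Theta_z$ vanishes on $H^n(X,\O_X)$.
\item For all line bundles $L$ and $L'$, the component of codimension $n$ of
$v(\mathcal P\otimes(L\boxtimes L'))$ acts by zero on $H^0(X,\Q)$ and on
$H^{2n}(X,\Q)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Put $G=\Phi(L)$. Since $\Hom(G,G)=\C$, Serre duality shows that the trace
$\Ext^n(G,G)\to H^n(X,\O_X)$ is an isomorphism. It sends $\beta\otimes\id_G$ to
$(\rk G)\beta=0$. This proves (1).

For an even class $x$ let $x_k$ be its component of degree $2k$, and put
$x^\vee=\sum(-1)^kx_k$. The map $\Phi^H$ is compatible with Mukai vectors, and it
preserves both $\bigoplus_kH^{k,k}(X)$ and the pairing $\int_Xx^\vee y$ on this
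space (see [H, \S5.2]). The class $v(\delta)$ is anti-invariant under $\tau$.
Hence for every $\tau$-invariant $x\in\bigoplus_kH^{k,k}(X)$ the formulas
(\ref{rotation}) give
\begin{equation}\label{ends}
\Phi^H(x)_0=\int_Xx^\vee\, v(\delta)=0,\qquad
\int_Xx\,\Phi^H(v(p))=-\int_Xx\,v(\delta)=0.
\end{equation}
By Proposition \ref{cover} this applies to $x=e^D$ for any $D\in H^2(X,\C)$.

A class $\beta$ of type $(0,n)$ annihilates $H^{k,k}(X)$ for $k>0$. Therefore
$\beta\cup\Phi^H(e^{zh})=\Phi^H(e^{zh})_0\,\beta=0$, which proves (2). The
correspondence in (3) acts as the degree-preserving part of the operator
$e^{c_1(L')}\circ\Phi^H\circ e^{c_1(L)}$. So (3) follows from the two equalities
(\ref{ends}).
\end{proof}

\begin{Rems}
1. For every integer $d$, Proposition \ref{sl2} gives an autoequivalence whose
inverse sends $p$ to $dp+\delta$. By (\ref{rank}) it sends every line bundle to
an object of rank exactly $d$.

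\noindent
2. The simple complexes $\Phi(\O_x)$, $x\in X$, have class $-\delta$, so their
Hilbert polynomial is zero for every polarization. More generally, all the
numbers $\int_XD_1\cdots D_k\ch_{n-k}$, where the $D_i$ are divisor classes,
vanish on them. Hence they are not semistable for any Bridgeland stability
condition whose central charge is a linear combination of such numbers.

\noindent
3. For $m=1$ the subvariety $R$ is an invariant divisor on which $M$ is
trivial. The proof of Lemma \ref{vanishing} then breaks down, as it must by
Proposition \ref{small}: the line bundle $\O(R_+)$ distinguishes $P_+$ from
$P_-$.

\noindent
4. The lowest degree in which our examples make $\Theta_z$ vanish is five. They
say nothing about its injectivity in degrees three and four.
\end{Rems}

\bigskip
\noindent
{\bf References}
\bigskip

\noindent
[A1] R.~Abuaf, {\it Homological units}, Int. Math. Res. Not. (2017),
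arXiv:1510.01583.

\noindent
[A2] R.~Abuaf, {\it Derived invariance of holomorphic two-forms and homological
motives of stably holomorphically symplectic varieties}, preprint
arXiv:2611.11708.

\noindent
[CLS] D.~Cox, J.~Little, H.~Schenck, {\it Toric varieties}, Grad. Stud. Math.
124, Amer. Math. Soc., Providence, RI, 2011.

\noindent
[EV] H.~Esnault, E.~Viehweg, {\it Lectures on vanishing theorems}, DMV Seminar
20, Birkh\"auser, Basel, 1992.

\noindent
[H] D.~Huybrechts, {\it Fourier--Mukai transforms in algebraic geometry},
Oxford Univ. Press, Oxford, 2006.

\noindent
[J] W.~A.~M.~Janssen, {\it Skew-symmetric vanishing lattices and their
monodromy groups}, Math. Ann. 266 (1983), 115--133.

\noindent
[MTY] S.~Ma, Y.~Tu, S.~Yang, {\it On a conjecture of Orlov}, preprint
arXiv:2612.33890.

\noindent
[M] S.~Mukai, {\it Duality between $D(X)$ and $D(\hat X)$ with its application
to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.

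\noindent
[O] D.~Orlov, {\it Derived categories of coherent sheaves and motives}, Russian
Math. Surveys 60 (2005), 1242--1244, arXiv:math/0512620.

\noindent
[PS] M.~Popa, C.~Schnell, {\it Derived invariance of the number of holomorphic
1-forms and vector fields}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011), 527--536.

\noindent
[ST] P.~Seidel, R.~Thomas, {\it Braid group actions on derived categories of
coherent sheaves}, Duke Math. J. 108 (2001), 37--108.

\end{document}
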